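\documentclass[12pt]{amsproc}

\usepackage{geometry, enumerate, amsmath, amssymb, amsthm, hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The semigroup covering numbers of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a group $G$, let $\sigma_s(G)$ and $\sigma_g(G)$ be the least number of proper subsemigroups and of proper subgroups, respectively, needed to cover $G$. Donoven asked whether $\sigma_s(G)$ is always equal to $2$ or to $\sigma_g(G)$. We show that it is not: for every $n \ge 5$, there is a finitely presented group $G$ with $\sigma_s(G)=n$ that is not a union of finitely many proper subgroups. Consequently, every integer $n \ge 2$ is the semigroup covering number of a group, including integers such as $7$ and $11$ that never occur for covers by subgroups.
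\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

In this paper, groups may be infinite, and a \textit{subsemigroup} of a group is a nonempty subset that is closed under multiplication. A \textit{cover} of a group $G$ is a family of proper subsemigroups with union $G$. The \textit{semigroup covering number} $\sigma_s(G)$ is the least size of a finite cover, and $\sigma_g(G)$ is the least size of a finite cover consisting of subgroups. Each is $\infty$ when there is no such cover. Clearly $\sigma_s(G) \le \sigma_g(G)$, with equality for torsion groups, whereas $\sigma_s(\Z)=2$ and $\sigma_g(\Z)=\infty$.

The study of $\sigma_g$ goes back to Scorza \cite{Scorza} and Cohn \cite{Cohn}, and its set of values is known to have gaps. Tomkinson \cite{Tomkinson} proved that $7$ is not a value, and Garonzi, Kappe, and Swartz \cite{GKS} determined all of the values up to $129$. There are no such gaps beyond $2$ for loops covered by subloops \cite{GagolaKappe}, or for inverse semigroups covered by inverse subsemigroups \cite{DonovenKappe}.

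Covers by subsemigroups were studied by Donoven and Kappe \cite{DonovenKappe}, who showed that a finite semigroup that is neither monogenic nor a group has covering number $2$. Donoven \cite{Donoven} proved that a group $G$ has $\sigma_s(G)=2$ if and only if it has a nontrivial left-orderable quotient. He then asked \cite[Question 1]{Donoven} whether every group satisfies
\begin{equation}\label{eq:question}
\sigma_s(G)=2 \quad \text{or} \quad \sigma_s(G)=\sigma_g(G),
\end{equation}
and proposed looking for a group with $\sigma_s(G)$ equal to $7$ or $11$. To our knowledge, this question has remained open, and no semigroup with covering number $7$ or $11$ has been found.

We answer the question in the negative, and we determine all of the values of $\sigma_s$. Our groups are built from the following data.

\begin{Def}\label{def:admissible}
A pair $(\Lambda,D)$ is \textit{admissible} if $\Lambda$ is a free abelian group of finite rank, $D$ is a finite subset of $\Lambda$ with $0 \in D=-D$, and $L:=\langle D\rangle$ has prime index in $\Lambda$. For a nonzero homomorphism $\ell\colon \Lambda \to \R$, let
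\begin{equation*}
\|\ell\| := \max_{\delta \in D} \ell(\delta) > 0 \quad \text{and} \quad \Lambda_\ell := \{v \in \Lambda : \ell(v) \ge \|\ell\|\}.
\end{equation*}
We define $\kappa(\Lambda,D)$ to be the least number of sets $\Lambda_\ell$ whose union contains $\Lambda \setminus L$, or $\infty$ if finitely many do not suffice.
\end{Def}

Our main result is as follows.

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}[(1)]
\item If $(\Lambda,D)$ is admissible and $\kappa(\Lambda,D)$ is finite, then there is a finitely presented group $\Gamma$ such that
\begin{equation*}
\sigma_s(\Gamma) = \kappa(\Lambda,D)+1 \quad \text{and} \quad \sigma_g(\Gamma)=\infty.
\end{equation*}
\item For every integer $n \ge 5$, there is a finitely presented group $\Gamma$ with $\sigma_s(\Gamma)=n$ and $\sigma_g(\Gamma)=\infty$.
\end{enumerate}
\end{thm}

The groups $\Z$, $(\Z/2\Z)^2$, and $(\Z/3\Z)^2$ have semigroup covering numbers $2$, $3$, and $4$. This gives the full set of values.

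\begin{cor}\label{cor:main}
Every integer $n \ge 2$ is the semigroup covering number of a finitely presented group.
\end{cor}

We do not decide whether \eqref{eq:question} can fail when $\sigma_s(G)$ is $3$ or $4$.

The proof uses a central extension $E(\Lambda,D)$ with kernel $\Lambda$ whose defining cocycle takes values in $D$. In such an extension, each set $\Lambda_\ell$ gives a subsemigroup and $L$ gives a subgroup, so there is an obvious cover of size $\kappa(\Lambda,D)+1$. Most of the work lies in choosing the extension so that there is no smaller cover.

Section \ref{sect:prelim} contains the general tools that we need. In Section \ref{sect:construction}, we construct $E(\Lambda,D)$ from a homogeneous labeled tree, and in Section \ref{sect:cover} we compute its covering number. Section \ref{sect:fp} passes to finitely presented groups and completes the proof of Theorem \ref{thm:main}.

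\section{Background results}\label{sect:prelim}

We begin with three facts about covers. The third is a version of a familiar device, in which a family of conjugate substructures that are hard to cover forces members into every small cover; compare \cite[Lemma 2.2 and Proposition 3.3]{SwartzWerner} for rings.

\begin{lem}\label{lem:basics}
Let $G$ be a group and let $n \ge 2$.
\begin{enumerate}[(1)]
\item If $Q$ is a quotient of $G$, then $\sigma_s(G) \le \sigma_s(Q)$.
\item If every finite quotient of $G$ is cyclic, then $\sigma_g(G)=\infty$.
\item Suppose that $G_1,\dots,G_n$ are subgroups of $G$ such that $\sigma_s(G_i) \ge n$ for all $i$ and $\langle G_i,G_j\rangle=G$ for all $i \ne j$. Then, $\sigma_s(G) \ge n$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take preimages. By Neumann's lemma \cite{Neumann}, subgroups of infinite index may be deleted from any finite cover by subgroups. What remains is the preimage of a cover of a finite quotient, and (2) follows.

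For (3), a proper subsemigroup contains $G_i$ for at most one index $i$. Given a cover with fewer than $n$ members, some $G_i$ therefore lies in none of them. Intersecting the cover with $G_i$ gives $\sigma_s(G_i)<n$, a contradiction.
\end{proof}

Lower bounds on $\sigma_s$ can be certified by finite sets.

\begin{Def}\label{def:obstruction}
Let $w=(w_1,\dots,w_m) \in G^m$. An \textit{obstruction for $w$} is a finite set $F \subseteq G$ such that, for every map $c\colon F \to \{1,\dots,m\}$, some $w_i$ is a nonempty product of elements of $c^{-1}(i)$.
\end{Def}

\begin{lem}\label{lem:compact}
Let $\Sigma$ generate the group $G$ as a semigroup. Then, $\sigma_s(G)>m$ if and only if every $w \in \Sigma^m$ has an obstruction.
\end{lem}
\begin{proof}
Suppose that $S_1,\dots,S_m$ is a cover, with repetitions allowed. Choose $w_i \in \Sigma \setminus S_i$, and choose $c\colon G \to \{1,\dots,m\}$ with $g \in S_{c(g)}$ for all $g$. The restrictions of $c$ show that $w$ has no obstruction. Conversely, suppose that $w$ has no obstruction. By compactness of $\{1,\dots,m\}^G$, there is a map $c$ on all of $G$ such that no $w_i$ is a nonempty product of elements of $c^{-1}(i)$. The nonempty fibers of $c$ then generate proper subsemigroups that cover $G$.
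\end{proof}

We also need a partition theorem for groups.

\begin{thm}\label{thm:partition}\cite{BPS}
If a group $A$ is the union of subsets $A_1,\dots,A_m$, then there are $j$ and $k$ such that the product set $(A_jA_j^{-1})^k$ contains a subgroup of finite index in $A$.
\end{thm}

Throughout, $J$ denotes Higman's four-generator group \cite{Higman}. We use only that $J$ is finitely presented, contains an element of infinite order, and has no proper subgroup of finite index. A \textit{copy of $J$} is a subgroup isomorphic to $J$. Any group generated by copies of $J$ has no proper subgroup of finite index.

We write $[a,b]=aba^{-1}b^{-1}$. The unrestricted wreath product $R^Q \rtimes Q$ is denoted by $R \Wr Q$, where $(qfq^{-1})(q')=f(q^{-1}q')$ for $f \in R^Q$ and $q,q' \in Q$.

\begin{lem}\label{lem:wreath}
Let $R$ and $Q$ be groups, and let $s \in Q$ have infinite order. Then, every $f \in R^Q$ equals $[f',s]$ for some $f' \in R^Q$. In particular, $R \Wr J$ is generated by copies of $J$.
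\end{lem}
\begin{proof}
The equations $f'(q)f'(s^{-1}q)^{-1}=f(q)$ can be solved recursively in both directions along each coset $\langle s\rangle q$. When $Q=J$, we have $[f',s] \in \langle f'Jf'^{-1},J\rangle$.
\end{proof}

\section{Construction and basic properties}\label{sect:construction}

Fix an admissible pair $(\Lambda,D)$. The structure built in this section is a labeled version of Cameron's treelike objects \cite{Cameron}. Its automorphism group is closely related to the kaleidoscopic groups of Duchesne, Monod, and Wesolek \cite{DMW}, where wreath product stabilizers and cocycles evaluated at the center of a triple also appear. We prove the properties that we need directly.

\begin{Def}\label{def:tree}
A \textit{$D$-tree} is a finite tree with no vertex of degree $2$, in which each internal vertex $p$ carries an alternating function $o_p$ from ordered triples of distinct edges at $p$ to $D$. We call $p$ \textit{null} if $o_p=0$, and we require every vertex of degree greater than $3$ to be null.
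\end{Def}

For distinct leaves $x,y,z$ with median vertex $p$, let $o(x,y,z)$ be the value of $o_p$ on the edges pointing toward $x$, $y$, and $z$. Put $o(x,y,z)=0$ if two of the leaves coincide. Write $xy|zw$ if the paths $[x,y]$ and $[z,w]$ are disjoint. The relation $xy|zw$ and the relations $o(x,y,z)=\delta$, for $\delta \in D$, determine the $D$-tree, so we may regard it as a relational structure on its set of leaves. The substructure on a set $Y$ of leaves is the $D$-tree \textit{spanned} by $Y$, obtained from the union of the paths between points of $Y$ by suppressing vertices of degree $2$.

To add a leaf to a $D$-tree with at least two leaves, one attaches it either to a null vertex or to a new vertex, labeled arbitrarily, inside an edge. Two such additions can always be made together, using two different new vertices if both subdivide the same edge. Amalgamation of one-point extensions over fewer than two leaves is trivial. By induction, $D$-trees have the amalgamation property. Fra\"iss\'e's Theorem \cite[Theorem 7.1.2]{Hodges} now gives a countable structure $X$, all of whose finite substructures are $D$-trees, with the following properties.
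\begin{itemize}
\item \textit{Extension}: every $D$-tree that extends a finite subset $Y$ of $X$ embeds in $X$ over $Y$.
\item \textit{Homogeneity}: every isomorphism between finite subsets of $X$ extends to an element of $\Omega:=\operatorname{Aut}(X)$.
\end{itemize}

The \textit{vertices} of $X$ are the internal vertices of the trees spanned by its finite subsets, identified under inclusion. Nullity is unaffected by these identifications, and $\Omega$ acts on the vertices. A vertex $p$ partitions $X$ into \textit{branches at $p$}, where $x$ and $y$ are in the same branch if $[x,y]$ avoids $p$. By extension, there are infinitely many branches at a null vertex.

A \textit{fan} is the complement $C$ in $X$ of a branch at a null vertex $p$. We call $p$ the \textit{apex} of $C$. It is determined by $C$, since the paths from any $x \notin C$ to the points of $C$ intersect in $[x,p]$. Note that disjoint fans have distinct apexes. We write $\Omega_p$ and $\Omega_y$ for the stabilizers of a vertex $p$ and a point $y$, and $\Omega_{(C)}$ for the pointwise stabilizer of $C$.

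\begin{lem}\label{lem:geometry}\leavevmode
\begin{enumerate}[(1)]
\item For all $x,y,z,w \in X$, we have $o(x,y,z)+o(x,z,w)=o(x,y,w)+o(y,z,w)$.
\item If $C$ is a fan, $x,x' \in C$, and $y,z \notin C$, then $xx'|yz$ and $o(x,y,z)=o(x',y,z)$.
\item Given distinct points $x_1,\dots,x_r$ and finitely many fans, there are pairwise disjoint fans $C_i \ni x_i$ such that each $C_i$ is contained in or disjoint from each of the given fans.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The difference of the two sides is alternating in $x,y,z,w$, so we may assume that these points are distinct, and we may reorder them. If they span a star, then its center is null and all terms vanish. Otherwise, we may assume $xy|zw$. Then, $o(x,y,z)=o(x,y,w)$ and $o(x,z,w)=o(y,z,w)$.

(2) Let $p$ be the apex of $C$. The path $[y,z]$ lies strictly on one side of $p$, and $[x,x']$ does not enter that side. The paths from $x$ and $x'$ to $[y,z]$ both pass through $p$, so they arrive at $[y,z]$ along the same edge.

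(3) Choose a finite set $Y \supseteq \{x_1,\dots,x_r\}$, with $|Y| \ge 3$, whose tree has the apexes of the given fans among its vertices. By extension, there is a null vertex $p_i$ inside the edge of this tree that ends at $x_i$. Let $C_i$ be the complement of the branch at $p_i$ containing $Y \setminus \{x_i\}$. These fans are disjoint, and each lies in a single branch at every internal vertex of the tree of $Y$.
\end{proof}

\begin{lem}\label{lem:stabilizer}
The group $\Omega$ is transitive on fans. If $C$ is a fan with apex $p$, $R=\Omega_{(C)}$, and $I$ is the set of branches at $p$, then
\begin{equation*}
\Omega_p \cong R^I \rtimes \Sym(I),
\end{equation*}
where the factor indexed by a branch consists of all automorphisms supported in that branch.
\end{lem}
\begin{proof}
Any three points in distinct branches at a null vertex span the same $D$-tree. By homogeneity, $\Omega$ is transitive on branches at null vertices. Hence, $\Omega$ is transitive on fans and $\Omega_p$ is transitive on $I$.

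Let $g$ be a permutation of $X$ that permutes $I$ and agrees on each branch with some element of $\Omega_p$. Let $Y$ be a finite set meeting at least three branches. Its tree is obtained by joining at $p$ the trees spanned by $p$ and the sets $Y \cap B$, for $B \in I$. The map $g$ carries each of these pieces isomorphically to the corresponding piece for $gY$. Since $o_p=0$, it follows that $g \in \Omega_p$. Identifying every branch with $X \setminus C$ by means of an element of $\Omega_p$ now gives the decomposition.
\end{proof}

We denote the base group $R^I$ of $\Omega_p$ by $K_p$. By Lemma \ref{lem:stabilizer}, an automorphism that stabilizes a fan $C$ is the product of an element of $\Omega_{(C)}$ and an automorphism supported in $C$.

\begin{lem}\label{lem:generation}
Let $C_1$ and $C_2$ be disjoint fans.
\begin{enumerate}[(1)]
\item $\Omega_{(C_1)}$ is transitive on the fans disjoint from $C_1$.
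\item Every element of $\Omega$ is a product of four elements of $\Omega_{(C_1)} \cup \Omega_{(C_2)}$.
\item If $p$ and $q$ are distinct null vertices, then every element of $\Omega$ is a product of four elements of $K_p \cup K_q$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $C$ be a fan disjoint from $C_1$. Choose $a,a' \in C_1$ in distinct branches at the apex of $C_1$, and choose $b,b' \in C$ in the same way. Then, $aa'|bb'$, and the two internal vertices of the tree of $\{a,a',b,b'\}$ are the two apexes. This $D$-tree does not depend on $C$. So, if $C'$ is another fan disjoint from $C_1$, homogeneity gives $g \in \Omega$ with $gC_1=C_1$ and $gC=C'$. Now replace $g$ by the identity on $C_1$.

(2) By extension, we can attach a leaf to a vertex strictly between the apexes of $C_1$ and $C_2$. This leaf lies outside $C_1 \cup C_2$, so Lemma \ref{lem:geometry}(3) gives a fan $C_3$ disjoint from both.

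Let $g \in \Omega$. If there were points $x_{ik} \in gC_i \cap C_k$ for all $i,k \in \{1,2\}$, then Lemma \ref{lem:geometry}(2) would give both $x_{11}x_{12}|x_{21}x_{22}$ and $x_{11}x_{21}|x_{12}x_{22}$, which is impossible in a tree. Thus, $gC_i \cap C_k=\varnothing$ for some $i$ and $k$. By (1), there are $h \in \Omega_{(C_k)}$ with $hgC_i=C_3$ and $h' \in \Omega_{(C_{3-i})}$ with $h'C_3=C_i$. Then, $h'hg$ stabilizes $C_i$, and so lies in $\Omega_{(C_i)}\Omega_{(C_{3-i})}$.

(3) Apply (2) to the complement of the branch at $p$ pointing toward $q$ and the complement of the branch at $q$ pointing toward $p$.
\end{proof}

Fix a point $x_0 \in X$ for the rest of the paper.

\begin{Def}\label{def:E}
We define $E=E(\Lambda,D)$ to be the set $\Lambda \times \Omega$ with multiplication
\begin{equation}\label{eq:product}
(v,g)(w,h) := \big(v+w+o(x_0,gx_0,ghx_0),\ gh\big),
\end{equation}
and we let $N:=L \times \Omega \subseteq E$.
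\end{Def}

This multiplication is associative by Lemma \ref{lem:geometry}(1). The identity is $(0,1)$, and $(v,g)(w,g^{-1})=(v+w,1)$. Thus, $E$ is a group, and we identify $\Lambda$ with the central subgroup $\Lambda \times \{1\}$. Since $D \subseteq L$, the map $(v,g) \mapsto v+L$ is a homomorphism, so $N$ is a normal subgroup of prime index.

\begin{prop}\label{prop:N}
The group $N$ is generated by copies of $J$. Consequently, $N$ is the only proper subgroup of finite index in $E$.
\end{prop}
\begin{proof}
Let $M$ be the subgroup generated by all copies of $J$ in $E$. As $E/N$ is finite, $M \le N$. For $y \in X$, define
\begin{equation*}
\lambda_y\colon \Omega_y \to E, \qquad \lambda_y(g):=\big(o(x_0,y,gx_0),\ g\big).
\end{equation*}
This is an injective homomorphism. Indeed, for $g,h \in \Omega_y$ we have $o(x_0,y,hx_0)=-o(y,gx_0,ghx_0)$, and the required identity is Lemma \ref{lem:geometry}(1) for the points $x_0$, $y$, $gx_0$, $ghx_0$.

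Let $C$ be a fan containing $y$. Index by $J$ the branches at its apex that do not contain $y$. Lemma \ref{lem:stabilizer} gives a subgroup $R \Wr J$ of $\Omega_y$ containing $\Omega_{(C)}$. By Lemma \ref{lem:wreath},
\begin{equation}\label{eq:lifts}
\lambda_y(\Omega_{(C)}) \le M \quad \text{whenever } y \in C.
\end{equation}
Hence, $M$ projects onto $\Omega$ by Lemma \ref{lem:generation}(2), and it remains to show that $M$ contains each $\delta \in D$.

By extension, there are points $x_1,y,y'$, distinct from one another and from $x_0$, with $o(x_0,y,x_1)=\delta$ and $o(x_0,y',x_1)=0$. Choose pairwise disjoint fans $C_0,C_1,C,C'$ containing $x_0,x_1,y,y'$, respectively. By Lemma \ref{lem:generation}(1), there are $g \in \Omega_{(C)}$ and $g' \in \Omega_{(C')}$ with $gC_0=g'C_0=C_1$. The element $h=g'^{-1}g$ stabilizes $C_0$. After multiplying $g$ on the right by an automorphism supported in $C_0$, we may assume that $h \in \Omega_{(C_0)}$. By \eqref{eq:lifts} and Lemma \ref{lem:geometry}(2), $M$ contains
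\begin{equation*}
\lambda_y(g)=(\delta,g) \quad \text{and} \quad \lambda_{y'}(g')\lambda_{x_0}(h)=(0,g')(0,h)=(0,g).
\end{equation*}
Thus, $\delta \in M$, and so $M=N$. Every subgroup of finite index in $E$ therefore contains $N$, which has prime index.
\end{proof}

\section{The covering number of $E(\Lambda,D)$}\label{sect:cover}

We keep the notation of Section \ref{sect:construction}. To bound $\sigma_s(E)$ from below, we test a cover on the elements $(v,t)$ in which $t$ is of the following kind.

\begin{Def}\label{def:rotation}
A \textit{rotation} at a null vertex $p$ is an element of $\Omega_p$ of order $3$ that stabilizes no branch at $p$. If $Y$ is a set of rotations, possibly at different vertices, then a subset of $\Omega$ is \textit{$Y$-bounded} if, for some $k$, each of its elements is a nonempty product of at most $k$ elements of $Y$.
\end{Def}

Products and finite unions of $Y$-bounded sets are $Y$-bounded. So are their inverses, because $t^{-1}=t^2$ for $t \in Y$. The next proof uses a standard commutator trick for permutations with overlapping supports; see, for instance, \cite{Bergman}.

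\begin{lem}\label{lem:rotations}
Let $p$ be a null vertex, and let $Y_1,\dots,Y_m$ be sets of rotations whose union contains every rotation at $p$. Then, there is an index $j$ such that $Y_j$ contains a rotation at $p$ and $K_p$ is $Y_j$-bounded.
\end{lem}
\begin{proof}
Index the branches at $p$ by $J \times \Z/3\Z$, and let $A=R \Wr J$, with $R$ as in Lemma \ref{lem:stabilizer}. Then, $\Omega_p$ contains $A^3 \rtimes \langle t\rangle$, where $t$ is a rotation with $t(a_0,a_1,a_2)t^{-1}=(a_2,a_0,a_1)$, and $K_p=(R^J)^3$. For $a \in A$, consider the rotation $t_a=(a,1,1)\,t\,(a,1,1)^{-1}$. We have
\begin{equation}\label{eq:rotations}
t_at_b^{-1}=(ab^{-1},a^{-1}b,1) \quad \text{and} \quad t_a^{-1}t_b=(ab^{-1},1,a^{-1}b).
\end{equation}
The sets $A_j=\{a \in A : t_a \in Y_j\}$ cover $A$, which has no proper subgroup of finite index by Lemma \ref{lem:wreath}. By Theorem \ref{thm:partition}, $(A_jA_j^{-1})^k=A$ for some $j$ and $k$. In particular, $A_j$ is nonempty.

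By \eqref{eq:rotations}, there is a $Y_j$-bounded set that contains, for all $a,a' \in A$, an element of the form $(a,*,1)$ and an element of the form $(a',1,*)$. The commutator of these two elements is $([a,a'],1,1)$. So, $R^J \times 1 \times 1$ is $Y_j$-bounded by Lemma \ref{lem:wreath}. Conjugating by $t_b$ and $t_b^2$, for any $b \in A_j$, shows that the other two factors of $K_p$ are $Y_j$-bounded as well.
\end{proof}

We can now show that every finite cover of $E$ gives rise to a cover of $\Lambda \setminus L$ by sets $\Lambda_\ell$.

\begin{prop}\label{prop:lower}
Let $S_1,\dots,S_m$ be a cover of $E$. For each $j$ such that some nonzero homomorphism $\Lambda \to \R$ is nonnegative on $S_j \cap \Lambda$, fix one such homomorphism $\ell_j$. Then, for every $v \in \Lambda$, there is an index $j$ for which one of the following holds:
\begin{enumerate}[(1)]
\item $\ell_j$ is not defined, $S_j=N$, and $v \in L$;
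\item $\ell_j$ is defined and $v \in \Lambda_{\ell_j}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Y_j$ be the set of all rotations $t$ with $(v,t) \in S_j$. Color each null vertex by an index $j$ supplied by Lemma \ref{lem:rotations}, and give each fan the color of its apex.

We claim that there are a color $j$ and a fan $C$, with $x_0 \notin C$, such that every fan contained in $C$ contains a fan of color $j$. If not, start with a fan $C^0$ that omits $x_0$, and choose fans $C^0 \supseteq C^1 \supseteq \dots \supseteq C^m$ such that $C^i$ contains no fan of color $i$. Then, $C^m$ has no color, which is absurd. Fix such $j$ and $C$, and write $S=S_j$.

By Lemma \ref{lem:geometry}(3), $C$ contains two disjoint fans, so there are two distinct vertices of color $j$. Hence, $\Omega$ is $Y_j$-bounded by Lemma \ref{lem:generation}(3). The first coordinate of a product of $r$ elements $(v,t)$ is $rv$ plus a sum of $r-1$ elements of $D$. It follows that there is a finite set $F \subseteq \Lambda$ such that
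\begin{equation}\label{eq:section}
\text{for every } g \in \Omega, \text{ there is } w \in F \text{ with } (w,g) \in S.
\end{equation}

Suppose first that $\ell_j$ is not defined. Then, the convex cone generated by $S \cap \Lambda$ is all of $\Lambda \otimes \R$. By Carath\'eodory's Theorem, each nonzero $u \in \Lambda$ is a nonnegative combination of linearly independent elements of $S \cap \Lambda$. The coefficients are rational, so a positive multiple of $u$ lies in $S$. Thus, $S \cap \Lambda$ is a subgroup of finite index in $\Lambda$. Given $s \in S$, \eqref{eq:section} provides $s' \in S$ with $ss' \in \Lambda$, and then $s^{-1}=s'(ss')^{-1} \in S$. So, $S$ is a subgroup, and it has finite index because $S\Lambda=E$. By Proposition \ref{prop:N}, $S=N$. Since $Y_j$ is nonempty, $v \in L$, and (1) holds.

Now, suppose that $\ell=\ell_j$ is defined. If $(u,g) \in S$, then multiplying by an element $(w,g^{-1})$ from \eqref{eq:section} gives $u+w \in S \cap \Lambda$. Therefore,
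\begin{equation}\label{eq:bounded}
\ell(u) \ge -\max_{w \in F}\ell(w) \quad \text{for all } (u,g) \in S.
\end{equation}

Fix $\delta \in D$ and $r \ge 2$. There are distinct points $x_1,\dots,x_r \in C$ with $o(x_i,x_0,x_{i+1})=\delta$ for $1 \le i<r$. To find them, begin with a finite tree containing $x_0$, a point $x_1 \in C$, and the apex of $C$, and successively attach $x_{i+1}$ to a suitably labeled new vertex inside the edge ending at $x_i$. Surround $x_1,\dots,x_r$ by pairwise disjoint fans contained in $C$, and choose a fan $C_i$ of color $j$ inside the $i$th of these. By Lemma \ref{lem:geometry}(2), applied to the surrounding fans,
\begin{equation}\label{eq:delta}
o(y,x_0,z)=\delta \quad \text{for all } y \in C_i \text{ and } z \in C_{i+1}.
\end{equation}
Let $t_i \in Y_j$ be a rotation at the apex of $C_i$. Both $t_i$ and $t_i^{-1}$ move the branch $X \setminus C_i$ into $C_i$. So, $t_i^{-1}x_0 \in C_i$, and downward induction shows that $y_i:=t_it_{i+1}\cdots t_rx_0$ lies in $C_i$. For $i<r$, \eqref{eq:delta} gives
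\begin{equation*}
o(x_0,t_ix_0,t_iy_{i+1})=o(t_i^{-1}x_0,x_0,y_{i+1})=\delta.
\end{equation*}
By \eqref{eq:product}, $S$ therefore contains
\begin{equation*}
(v,t_1)(v,t_2)\cdots(v,t_r)=\big(rv+(r-1)\delta,\ t_1t_2\cdots t_r\big).
\end{equation*}
As $r$ is arbitrary, \eqref{eq:bounded} implies that $\ell(v)+\ell(\delta) \ge 0$. This holds for every $\delta \in D=-D$, so $\ell(v) \ge \|\ell\|$, which is (2).
\end{proof}

\begin{thm}\label{thm:E}
For every admissible pair $(\Lambda,D)$, we have $\sigma_s(E)=\kappa(\Lambda,D)+1$. If this number is finite, then it is attained by a cover in which no member contains $\Lambda$.
\end{thm}
\begin{proof}
If $v,w \in \Lambda_\ell$ and $\delta \in D$, then $\ell(v+w+\delta) \ge 2\|\ell\|-\|\ell\|=\|\ell\|$. So, $\Lambda_\ell \times \Omega$ is a subsemigroup of $E$, and it omits the identity. If finitely many sets $\Lambda_\ell$ cover $\Lambda \setminus L$, then the corresponding subsemigroups, together with $N$, cover $E$. None of them contains $\Lambda$.

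Conversely, let $S_1,\dots,S_m$ be a cover of $E$. Since $0$ lies in no set $\Lambda_\ell$, Proposition \ref{prop:lower} with $v=0$ shows that at most $m-1$ of the homomorphisms $\ell_j$ are defined. Applied to each $v \notin L$, it shows that the sets $\Lambda_{\ell_j}$ cover $\Lambda \setminus L$. Hence, $\kappa(\Lambda,D) \le m-1$.
\end{proof}

Next, we realize the values of $\kappa$ needed for Theorem \ref{thm:main}(2).

\begin{prop}\label{prop:kappa}
For every integer $m \ge 4$, there is an admissible pair with $\kappa(\Lambda,D)=m$.
\end{prop}
\begin{proof}
If $m=2k$, where $k \ge 2$, let $\Lambda=\Z^k$ with standard basis $e_1,\dots,e_k$, and define $\chi\colon \Lambda \to \Z/2\Z$ by $\chi(e_i)=1$. If $m=2k+3$, where $k \ge 1$, let
\begin{equation*}
\Lambda=\Z^k \oplus \{(y_1,y_2,y_3) \in \Z^3 : y_1+y_2+y_3=0\}.
\end{equation*}
The second summand is generated by $\rho_1=(1,-1,0)$, $\rho_2=(0,1,-1)$, and $\rho_3=(-1,0,1)$, subject only to $\rho_1+\rho_2+\rho_3=0$. So, we may define $\chi\colon \Lambda \to \Z/3\Z$ by $\chi(e_i)=\chi(\rho_a)=1$ for all $i$ and $a$.

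In both cases, let $D$ consist of the vectors in $\ker\chi$ all of whose coordinates lie in $\{0,\pm1\}$. The kernel of $\chi$ is generated by the vectors $e_i \pm e_j$ with $i \ne j$ in the even case, and by the vectors $e_i-\rho_a$ in the odd case. Thus, $L=\ker\chi$ and the pair is admissible.

Consider the first $k$ coordinate functions and their negatives, together with $y_1,y_2,y_3$ in the odd case. These $m$ homomorphisms satisfy $\|\ell\| \le 1$, and on each nonzero vector of $\Lambda$ one of them is at least $1$. Hence, $\kappa(\Lambda,D) \le m$.

For the reverse inequality, let $\Pi$ consist of the vectors $\pm e_i$, together with $\rho_1,\rho_2,\rho_3$ in the odd case. Then, $\Pi \subseteq \Lambda \setminus L$ and $|\Pi|=m$. It suffices to show that no $\Lambda_\ell$ contains two elements of $\Pi$.

Suppose that $e_i \in \Lambda_\ell$. Then, $\ell(u) \le 0$ whenever $e_i+u \in D$. In the even case, taking $u=\pm e_j$ shows that $\ell(e_j)=0$ for $j \ne i$. In the odd case, taking $u=-\rho_1,-\rho_2,-\rho_3$ shows that $\ell(\rho_a)=0$ for all $a$. Taking $u=-e_j$ and $u=e_j+\rho_1$ then shows that $\ell(e_j)=0$ for $j \ne i$. Thus, $\Lambda_\ell \cap \Pi=\{e_i\}$. If $-e_i \in \Lambda_\ell$, then the same argument applied to $-\ell$ gives $\Lambda_\ell \cap \Pi=\{-e_i\}$.

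Finally, suppose that $\rho_a,\rho_b \in \Lambda_\ell$, where $\{a,b,c\}=\{1,2,3\}$. Then,
\begin{equation*}
3\|\ell\| \le \ell(2\rho_a+\rho_b)=\ell(\rho_a-e_1)+\ell(e_1-\rho_c) \le 2\|\ell\|,
\end{equation*}
a contradiction.
\end{proof}

\section{Finitely presented examples}\label{sect:fp}

Assume from now on that $n:=\kappa(\Lambda,D)+1$ is finite. The group $E$ is uncountable, and we first replace it with a finitely generated subgroup. We use a wreath product embedding in the manner of B.~H.~Neumann and H.~Neumann \cite{NeumannNeumann}, arranged so that Lemma \ref{lem:basics}(3) applies. For $G \le \Omega$, let $\widetilde{G}$ denote the preimage of $G$ in $E$.

\begin{prop}\label{prop:fg}
There is a finitely generated subgroup $H$ of $E$ such that $\Lambda \le H$, $\sigma_s(H)=n$, and $H \cap N$ is generated by copies of $J$.
\end{prop}
\begin{proof}
Fix a fan $C$ with apex $p$, and let $R=\Omega_{(C)}$. Put
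\begin{equation*}
A=R \Wr \Z \quad \text{and} \quad P=A \Wr \Z,
\end{equation*}
and let $\alpha \in A$ and $\beta \in P$ be the standard generators of the two top groups. We regard $R \le A \le P$ by means of the coordinates indexed by $0$. Index the branches at $p$ by $\Z \times \Z \times \{0,\dots,n\}$, with $X \setminus C$ corresponding to $(0,0,0)$. By Lemma \ref{lem:stabilizer},
\begin{equation*}
P^{n+1} \rtimes T \le \Omega_p, \quad \text{where } T=\Sym(\{0,\dots,n\}).
\end{equation*}
For $f \in P$ and $0 \le i \le n$, let $f_i$ be the copy of $f$ in the factor indexed by $i$. Thus, $\Omega_{(C)}=\{r_0 : r \in R\}$. Choose $u \in \Omega$ with $uC \cap C=\varnothing$. By Lemma \ref{lem:generation}(2), $\Omega=\langle \Omega_{(C)},u\rangle$. Let $U$ be the finite set $\{u,\alpha_0,\beta_0\} \cup T$.

There is a countable subgroup $G$ of $\Omega$ containing $U$ such that
\begin{enumerate}[(i)]
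\item every $w \in \widetilde{G}^{\,n-1}$ has an obstruction contained in $\widetilde{G}$, and
\item $\widetilde{G} \cap N$ is generated by copies of $J$.
\end{enumerate}
Indeed, every $(n-1)$-tuple in $E$ has an obstruction by Theorem \ref{thm:E} and Lemma \ref{lem:compact}, and every element of $N$ lies in a subgroup generated by finitely many copies of $J$ by Proposition \ref{prop:N}. Start with the preimage of $\langle U\rangle$, adjoin these finite sets and countable subgroups for all of its tuples and elements, repeat, and take the union. By (i) and Lemma \ref{lem:compact}, $\sigma_s(\widetilde{G}) \ge n$.

Since $G$ is countable, there are elements $r(k) \in R$, for $k \in \Z$, such that $G$ is contained in the group generated by $u$ and the elements $r(k)_0$. By Lemma \ref{lem:wreath}, we can write $r(k)=[f(k),\alpha]$ with $f(k) \in A$. This defines an element $f \in A^{\Z} \le P$. Let
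\begin{equation*}
b_i:=f_0f_i^{-1} \quad (1 \le i \le n), \qquad K:=\langle U,b_1\rangle.
\end{equation*}
The element $\beta^{-k}f\beta^k$ of $A^{\Z}$ has value $f(k)$ at $0$, and $\alpha \in A^{\Z}$ is trivial at all other coordinates. Hence,
\begin{equation*}
[\beta_0^{-k}b_1\beta_0^k,\ \alpha_0]=r(k)_0 \quad \text{for all } k \in \Z,
\end{equation*}
and so $G \le K$. The elements $b_i$ are conjugate under $T$, so $K=\langle G,b_i\rangle$ for each $i$.

Let $G_i=b_iGb_i^{-1} \le K$ for $1 \le i \le n$. We claim that $\langle G_i,G_j\rangle=K$ when $i \ne j$. Put $g=b_i^{-1}b_j=f_if_j^{-1}$, and let $\tau \in T \le G$ be the transposition $(0\ j)$. The group $\langle G,gGg^{-1}\rangle$ contains
\begin{equation*}
[g,\tau]=f_if_j^{-1} \cdot f_0f_i^{-1}=b_j,
\end{equation*}
and therefore equals $K$. Conjugating by $b_i$ proves the claim.

Now, let $H=\widetilde{K}$, which is finitely generated because $K$ and $\Lambda$ are. The subgroups $\widetilde{G}_1,\dots,\widetilde{G}_n$ are conjugate to $\widetilde{G}$, and any two of them generate $H$. By Lemma \ref{lem:basics}(3), $\sigma_s(H) \ge n$. The cover in Theorem \ref{thm:E} restricts to a cover of $H$, since $\Lambda \le H$, and so $\sigma_s(H)=n$. Finally, $\widetilde{G}_1 \cap N$ and $\widetilde{G}_2 \cap N$ generate a group that contains $L$ and projects onto $K$. This group is $H \cap N$, which is therefore generated by copies of $J$ by (ii).
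\end{proof}

Only finitely many relations of $H$ are needed to force its covering number, and this yields the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $H$ be as in Proposition \ref{prop:fg}. The normal subgroup $H \cap N$ has prime index in $H$. It is therefore finitely generated, and so is generated by finitely many copies of $J$. Hence, there is an epimorphism
\begin{equation*}
\pi\colon \Phi \to H, \quad \text{where } \Phi=J * \dots * J * \Z
\end{equation*}
is a free product of finitely many factors. The group $\Phi$ is finitely presented, and all of its finite quotients are cyclic.

Let $\Sigma$ be a finite set that generates $\Phi$ as a semigroup. By Lemma \ref{lem:compact}, for each $w \in \Sigma^{n-1}$ there is a finite set $F_w \subseteq \Phi$ that $\pi$ maps bijectively onto an obstruction for $\pi(w)$. For each map $c\colon F_w \to \{1,\dots,n-1\}$, choose an index $i$ and elements $y_1,\dots,y_r \in c^{-1}(i)$, with $r \ge 1$, such that $\pi(w_i)=\pi(y_1 \cdots y_r)$. Let $\Gamma$ be the quotient of $\Phi$ by the finitely many resulting relations $w_i=y_1 \cdots y_r$.

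The group $\Gamma$ is finitely presented and maps onto $H$, so $\sigma_s(\Gamma) \le n$ by Lemma \ref{lem:basics}(1). By construction, the image of $F_w$ in $\Gamma$ is an obstruction for the image of $w$. Thus, $\sigma_s(\Gamma) \ge n$ by Lemma \ref{lem:compact}. Every finite quotient of $\Gamma$ is cyclic, so $\sigma_g(\Gamma)=\infty$ by Lemma \ref{lem:basics}(2).

(2) Apply (1) to the pair given by Proposition \ref{prop:kappa} with $m=n-1$.
\end{proof}

\end{document}
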